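\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{mainth}{Theorem}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}

\numberwithin{equation}{section}

\newcommand{\heading}[1]{\smallskip \noindent {\bf \boldmath #1 }\nopagebreak[4]}

\begin{document}
\title[Shapes of hyperbolic components]{Multiplier lemniscates and the
shapes of hyperbolic components of the Mandelbrot set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We show that no hyperbolic component of the Mandelbrot set of period
 at least three is bounded by a circle or a cardioid, even along an arc,
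 and that two distinct components are similar only if they are complex
 conjugate. More generally, we find all meromorphic functions on $\bC$
 taking a boundary arc of one component into the boundary of another.
 The proof rests on the fact that the boundaries of all components of a
 given period lie on one irreducible algebraic curve, whose degree and
 genus we compute.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this article is the exact shape of the hyperbolic
components of the Mandelbrot set. Put $f_c(z)=z^2+c$. A hyperbolic
component of period $n$ is a connected component of the set of
$c\in\bC$ for which $f_c$ has an attracting cycle of period $n$ in $\bC$.
For $n=1$ and for $n=2$ there is only one, the image of the unit disk
under
\begin{gather}
 c_1(\zeta)=\frac{\zeta}{2}-\frac{\zeta^2}{4}
 \quad\text{and}\quad
 c_2(\zeta)=\frac{\zeta}{4}-1,\label{eq:low}
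\end{gather}
respectively. The first is bounded by a cardioid and the second by a
circle. In pictures, the other components also look like disks or
cardioids, and it is a folklore question whether any of them is exactly
so. The answer is negative:

\begin{mainth}\label{th:round}
 For a hyperbolic component $W$ of period $n$, the following
 conditions are equivalent$:$
\begin{enumerate}
 \item $n\le 2$.\label{item:low}
 \item Some circle or cardioid contains infinitely many points of
       $\partial W$.\label{item:circle}
 \item Some irreducible algebraic curve of genus at most $3$ contains
       infinitely many points of $\partial W$.\label{item:genus}
 \item Some number field $K\subset\bC$ contains infinitely many points
       of $\partial W$.\label{item:field}
\end{enumerate}
\end{mainth}

The components of period $3$ were parametrized explicitly by Giarrusso
and Fisher \cite{GF}. Equations relating $c$ to the multiplier were
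computed for small periods by Stephenson \cite{Stephenson}, and were
studied in general by Morton and Vivaldi \cite{MV}. The approximate
roundness of components is discussed by Dolotin and Morozov \cite{DM}
and by Fowler and McGuinness \cite{FM}. We know of no earlier result
excluding exact circles and cardioids for all periods.

Theorem \ref{th:round} will follow from a description of the Zariski
closure of $\partial W$. With $\mu$ the M\"obius function, put
\begin{gather*}
 r_n:=\frac{1}{n}\sum_{\ell\mid n}\mu(n/\ell)2^{\ell},\qquad
 N_n:=\frac{nr_n}{2}.
\end{gather*}
Then $r_n$ is the number of cycles of period $n$ of a general $f_c$, and
$N_n$ is the number of hyperbolic components of period $n$. Let $g_n$ be
the genus of the curve $X_n$ parametrizing the cycles of period $n$
(see \S\ref{sec:facts}). It was computed by Morton \cite{Morton}.

\begin{mainth}\label{th:curve}
 For every $n\ge 1$ there is a polynomial $H_n\in\bQ[u,v]$, irreducible
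 over $\bC$, such that $H_n(u,v)=0$ whenever $u+iv$ is on the boundary
 of a hyperbolic component of period $n$. The curve $\{H_n=0\}$ has
 degree $nr_n^2$ and genus
 \begin{gather*}
  G_n=(N_n-1)^2+2N_ng_n.
 \end{gather*}
 In particular, an algebraic curve containing infinitely many boundary
 points of one hyperbolic component contains the boundaries of all
 the components of the same period.
\end{mainth}

For $n=1,\dots,6$, the degrees are $4,2,12,36,180,486$ and the genera are
$0$, $0$, $4$, $25$, $256$, $892$. Our last theorem compares the
components with each other.

\begin{mainth}\label{th:rigid}
 Let $W$ and $W'$ be hyperbolic components of periods $n$ and $m$.
 Suppose that a non-constant meromorphic function $R$ on $\bC$ maps
 infinitely many points of $\partial W$ into $\partial W'$. Then
\begin{enumerate}
 \item either $R$ is the identity and $W=W'$,
 \item or $n=2$, $m\le 2$ and $R\circ c_2=c_m\circ B$ for a rational
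       function $B$ mapping the unit circle into itself.
\end{enumerate}
\end{mainth}

Every $R$ as in the second case does map $\partial W$ into $\partial W'$.
Theorem \ref{th:rigid} implies that, up to complex conjugation, no two
hyperbolic components are equivalent under a M\"obius transformation or
a real affine map (Corollary \ref{th:similar}).

The boundaries of period $n$ are the image of the lemniscate
$\{|\lambda|=1\}$ of the multiplier $\lambda$ on $X_n$, and we study the
complexification $\lambda(x)\lambda(y)=1$ of this lemniscate.
The reducibility of curves with separated variables is governed by common
critical values. This principle goes back to Fried \cite{Fried}; see
also Pakovich \cite{Pakovich}, and Orevkov and Pakovich \cite{OP} for
lemniscates of rational functions. In our situation, the
Douady--Hubbard--Sullivan theorem shows that $\lambda$ and $1/\lambda$
have no common critical value.

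Section \ref{sec:facts} lists the known properties of $X_n$ that we use.
Theorems \ref{th:round} and \ref{th:curve} are proved in
\S\ref{sec:curve}, and Theorem \ref{th:rigid} in \S\ref{sec:rigid}.
A numerical lemma is left to the Appendix.

\begin{notation}
 We write $\bD$ for the open unit disk, $\bP^1$ for the Riemann sphere
 and $\varphi$ for Euler's function. Irreducibility and genus of a curve
 in $\bR^2\cong\bC$ refer to its complexification, and genus means
 geometric genus. For a meromorphic function $R$, put
 $R^*(z):=\overline{R(\bar z)}$. We also put
 $\delta_n:=N_nr_n=nr_n^2/2$.
\end{notation}

\section{Cycles of quadratic polynomials and their multipliers}
\label{sec:facts}

\heading{The curve $X_n$.}
General references are \cite{DH}, \cite[\S 6]{Milnor} and \cite{Morton}.

The dynatomic polynomial is
\begin{gather*}
 \Phi_n(c,z):=\prod_{\ell\mid n}(f_c^{\ell}(z)-z)^{\mu(n/\ell)}\in\bZ[c,z].
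\end{gather*}
The affine curve $\{\Phi_n=0\}$ is smooth by Douady and Hubbard \cite{DH}
and irreducible by Bousch \cite{Bousch}; both facts are also proved in
\cite{BT}. Let $X_n$ be the smooth compactification of its quotient by
the automorphism $(c,z)\mapsto(c,f_c(z))$. It is a connected compact
Riemann surface, on which the parameter $c$ and the multiplier
$\lambda:=(f_c^n)'(z)$ are meromorphic functions, and $\deg c=r_n$.

A point $x\in X_n$ with $c(x)\neq\infty$ is a cycle of $f_{c(x)}$, and
$\lambda(x)\neq\infty$. The cycle either has period $n$, or has a period
$\ell<n$ dividing $n$ and a primitive $(n/\ell)$-th root of unity as its
multiplier. In the latter case $\lambda(x)=1$. Complex conjugation acts on
$X_n$, with $c(\bar x)=\overline{c(x)}$ and
$\lambda(\bar x)=\overline{\lambda(x)}$.

\heading{Poles of $c$ and $\lambda$.}
For large $|c|$, write $c=-t^2$. The cycles $(z_j)$ of period $n$
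correspond to the sequences $\epsilon=(\epsilon_j)$ of signs $\pm1$ of
least period $n$, up to shift, through
\begin{gather*}
 z_j=\epsilon_jt\sqrt{1+z_{j+1}/t^2}
 =\epsilon_jt\left(1+\frac{\epsilon_{j+1}}{2t}+O(t^{-2})\right).
\end{gather*}
Hence their multipliers $2^nz_1\cdots z_n$ are
\begin{gather}
 \lambda_{\epsilon}(t)=\epsilon_1\cdots\epsilon_n(2t)^n
 \left(1+\frac{s(\epsilon)}{2t}+O(t^{-2})\right),\qquad
 s(\epsilon):=\epsilon_1+\dots+\epsilon_n.\label{eq:expansion}
\end{gather}
So $c$ and $\lambda$ have the same set of poles, and
$\deg\lambda=nr_n/2=N_n$.

A loop around $c=\infty$ replaces $\epsilon$ by $-\epsilon$. Thus the
poles of $c$ are simple or double, and the number $Q_n$ of double poles is
at most $r_n/2$. The sequence $\epsilon=(1,\dots,1,-1)$ has
$s(\epsilon)=n-2$. For $n\neq 2$ it is therefore not a shift of
$-\epsilon$, and $Q_n\ge 1$.

\heading{Critical points of $\lambda$ and $c$.}
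We use the Douady--Hubbard--Sullivan theorem in the form which includes
the boundary (\cite{DH}, \cite[\S 6]{Milnor}):
\begin{gather}
 \text{$\lambda:X_n\to\bP^1$ has no critical value in $\overline{\bD}$.}
 \label{eq:DHS}
\end{gather}
Hence $\lambda^{-1}(\overline{\bD})$ is the union of $N_n$ disjoint closed
disks $D_1,\dots,D_{N_n}$, and $\lambda$ is univalent near each of them.
A quadratic polynomial has at most one non-repelling cycle in $\bC$
\cite{Douady}, so
\begin{gather}
 \text{$c$ is injective on $\lambda^{-1}(\overline{\bD})$.}
 \label{eq:injective}
\end{gather}
The sets $c(D_j)$ are therefore disjoint closed Jordan domains. They are
the closures of the hyperbolic components of period $n$.

Away from its poles, $c$ has only simple critical points. They are the
cycles of period exactly $n$ with multiplier $1$
(\cite{DH}, \cite[\S 6]{Milnor}). Removing the cycles of lower period from
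the $N_n$ points of $\lambda^{-1}(1)$, we see that their number is
\begin{gather}
 P_n=N_n-\sum_{\ell\mid n,\ \ell<n}\varphi(n/\ell)N_{\ell}.\label{eq:primitive}
\end{gather}
In particular $P_n<N_n$ for $n\ge 2$. If $n\neq 2$, then $r_n\ge 2$, and so
$P_n\ge 1$, because $\bC$ has no connected unbranched covering of degree
$r_n$. Finally, the Riemann--Hurwitz formula for $c$ reads
\begin{gather}
 2g_n-2=-2r_n+P_n+Q_n.\label{eq:RH}
\end{gather}

\section{Proofs of Theorems \ref{th:round} and \ref{th:curve}}
\label{sec:curve}

Put
\begin{gather*}
 C_n:=\{(x,y)\in X_n\times X_n;\ \lambda(x)=1/\lambda(y)\text{ in }\bP^1\},
\end{gather*}
and define two functions on $C_n$ by $a(x,y):=c(x)$ and $b(x,y):=c(y)$.
Each projection $C_n\to X_n$ has degree $N_n$, so $a$ and $b$ have degree
$\delta_n$.

\begin{lemma}\label{th:surface}
 The curve $C_n$ is smooth and connected, and its genus is
 $(N_n-1)^2+2N_ng_n$. The first projection is locally biholomorphic where
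 $|\lambda(x)|\ge 1$, and the second where $|\lambda(y)|\ge 1$.
\end{lemma}

\begin{proof}
 If $(x,y)\in C_n$ and $|\lambda(x)|\ge 1$, then $|\lambda(y)|\le 1$, and
 $\lambda$ is a local coordinate at $y$ by \eqref{eq:DHS}. So near
 $(x,y)$, the curve $C_n$ is a holomorphic graph over the first factor.
 The case $|\lambda(y)|\ge 1$ is symmetric, and one of the two cases
 always occurs. Hence $C_n$ is smooth.

 The set $Y:=\{x\in X_n;|\lambda(x)|\ge 1\}$ is obtained from $X_n$ by
 removing the interiors of $N_n$ disjoint closed disks. It is connected,
 and its Euler characteristic is $2-2g_n-N_n$. For $1\le i,j\le N_n$, put
 \begin{gather*}
  U_i:=\{(x,y)\in C_n;x\in D_i\},\qquad V_j:=\{(x,y)\in C_n;y\in D_j\}.
 \end{gather*}
 These sets cover $C_n$. The second projection maps each $U_i$
 homeomorphically onto $Y$, and the first does so for each $V_j$.
 The $U_i$ are pairwise disjoint, and so are the $V_j$. For every pair
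 $(i,j)$, the intersection
 \begin{gather*}
  U_i\cap V_j=\{(x,y)\in\partial D_i\times\partial D_j;\
  \lambda(x)\lambda(y)=1\}
 \end{gather*}
 is a circle. It follows that $C_n$ is connected and has Euler
 characteristic $2N_n(2-2g_n-N_n)$, which gives the genus.
\end{proof}

Let $\Gamma_n\subset\bP^1\times\bP^1$ be the image of $C_n$ under $(a,b)$.
By Lemma \ref{th:surface}, it is an irreducible curve. Let
$L_n\subset\bC$ be the union of the boundaries of the hyperbolic
components of period $n$.

\begin{lemma}\label{th:birational}
 For every $c_0\in L_n$, the point $(c_0,\bar c_0)$ has exactly one
 preimage in $C_n$, which is of the form $(x_0,\bar x_0)$ with
 $|\lambda(x_0)|=1$. The map $(a,b):C_n\to\Gamma_n$ is birational, and
 $\{c_0\in\bP^1;(c_0,\bar c_0)\in\Gamma_n\}$ is the union of $L_n$ and a
 finite set.
\end{lemma}

\begin{proof}
 Write $c_0=c(x_0)$ with $|\lambda(x_0)|=1$. Then $(x_0,\bar x_0)$ is a
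 preimage of $(c_0,\bar c_0)$. Let $(x,y)$ be any preimage.
 By \eqref{eq:injective}, we have $|\lambda(x)|>1$ unless $x=x_0$, and
 $|\lambda(y)|>1$ unless $y=\bar x_0$. Since $\lambda(x)\lambda(y)=1$,
 we get $(x,y)=(x_0,\bar x_0)$. Thus infinitely many points of $\Gamma_n$
 have a single preimage, and $(a,b)$ has degree one onto $\Gamma_n$.

 The involution $(x,y)\mapsto(\bar y,\bar x)$ of $C_n$ preserves the fiber
 over every point of the form $(c_0,\bar c_0)\in\Gamma_n$. With finitely
 many exceptions, this fiber is one point $(x,y)$. Then $y=\bar x$, so
 $|\lambda(x)|=1$ and $c_0\in L_n$.
\end{proof}

\heading{Proof of Theorem \ref{th:curve}.}
By Lemma \ref{th:birational}, $C_n$ is the normalization of $\Gamma_n$.
So $\Gamma_n$ has the genus computed in Lemma \ref{th:surface}, and is
defined by an irreducible polynomial $h_n(a,b)$ of degree $\delta_n$ in
each variable. If $c(x)=\infty$ and $(x,y)\in C_n$, then
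$\lambda(y)=0$, so $c(y)\neq\infty$. Hence
\begin{gather}
 (\infty,\infty)\notin\Gamma_n.\label{eq:corner}
\end{gather}
This means that the coefficient of $a^{\delta_n}b^{\delta_n}$ in $h_n$ is
not zero, and we normalize it to be $1$.

The affine part of $\Gamma_n$ is the set of $(a,b)$ for which the system
\begin{gather*}
 \Phi_n(a,z)=\Phi_n(b,w)=0,\qquad (f_a^n)'(z)\cdot(f_b^n)'(w)=1
\end{gather*}
has a solution $(z,w)$. This set is invariant under the exchange of $a$
and $b$, and under all automorphisms of the field $\bC$. Therefore $h_n$
is symmetric and has rational coefficients. It follows that
\begin{gather}
 H_n(u,v):=h_n(u+iv,u-iv)=(u^2+v^2)^{\delta_n}
 +(\text{terms of lower degree})\label{eq:top}
\end{gather}
belongs to $\bQ[u,v]$. It is irreducible over $\bC$, has degree
$2\delta_n=nr_n^2$ and vanishes on $L_n$. The last assertion of the
theorem follows from B\'ezout's theorem. \qed

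\heading{Proof of Theorem \ref{th:round}.}
By \eqref{eq:low}, condition (\ref{item:low}) implies (\ref{item:circle}).
It also implies (\ref{item:field}), since the unit circle contains
infinitely many points of $\bQ(i)$. Circles and cardioids have genus $0$,
so (\ref{item:circle}) implies (\ref{item:genus}).

Suppose that $n\ge 3$. Then $N_n\ge 3$ and $G_n\ge 4$. By Theorem
\ref{th:curve}, the only irreducible curve containing infinitely many
points of $\partial W$ has genus $G_n$, so (\ref{item:genus}) fails.
Given a number field $K\subset\bC$, let $K'$ be the field generated by $K$
and its complex conjugate. Each $c_0\in K\cap\partial W$ gives a
$K'$-rational point $(c_0,\bar c_0)$ of $\Gamma_n$. A curve of genus at
least $2$ has only finitely many points over a number field, by Faltings's
theorem \cite{Faltings}. So (\ref{item:field}) fails too. \qed

\section{A proof of Theorem \ref{th:rigid}}\label{sec:rigid}

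Let $W$, $W'$ and $R$ be as in Theorem \ref{th:rigid}. We keep the letters
$a,b$ for the functions on $C_n$, and write $a',b'$ for those on $C_m$.

\begin{claim}\label{th:lift}
 The function $R$ is rational, and there is a non-constant holomorphic map
 $\Psi:C_n\to C_m$ such that
 \begin{gather}
  a'\circ\Psi=R\circ a,\qquad b'\circ\Psi=R^*\circ b.\label{eq:lift}
 \end{gather}
\end{claim}

\begin{proof}
 The function $h_m(R\circ a,R^*\circ b)$ is meromorphic on the complement
 in $C_n$ of the poles of $a$ and $b$, which is connected by Lemma
 \ref{th:surface}. It vanishes at infinitely many points of the compact
 subset $\{(x,\bar x);|\lambda(x)|=1\}$, and hence identically.

 Let $p$ be a pole of $a$. By \eqref{eq:corner}, $b(p)\neq\infty$, so
 $R^*\circ b$ is meromorphic and non-constant near $p$. Thus $R\circ a$
 satisfies, in a punctured neighborhood of $p$, a non-trivial polynomial
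 equation whose coefficients are meromorphic at $p$. So it grows at most
 like a power of a local coordinate, and is meromorphic at $p$. Hence $R$
 is rational. The map $(R\circ a,R^*\circ b):C_n\to\Gamma_m$ now lifts to
 the normalization $C_m$.
\end{proof}

We treat the cases $m\ge 3$ and $m\le 2$ separately.

\heading{The case $m\ge 3$.}
Put $k:=\deg R$ and $e_n:=(2G_n-2)/\delta_n$.

\begin{claim}\label{th:mobius}
 $k=1$ and $n=m$.
\end{claim}

\begin{proof}
 From \eqref{eq:lift}, we have $\deg\Psi=k\delta_n/\delta_m$. The self-map
 $(R,R^*)$ of $\bP^1\times\bP^1$ is at most $k^2$-to-one, and $(a,b)$ is
 birational onto its image. Hence $1\le\deg\Psi\le k^2$.
 The Riemann--Hurwitz formula gives $2G_n-2\ge(2G_m-2)\deg\Psi$.
 These inequalities can be written as
 \begin{gather}
  \delta_m\le k\delta_n,\qquad \delta_n\le k\delta_m,\qquad
  ke_m\le e_n.\label{eq:numerical}
 \end{gather}
 By Lemma \ref{th:numerical} in the Appendix, they force $k=1$ and $n=m$.
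\end{proof}

So $R$ is a M\"obius transformation, $\Psi$ is an automorphism of $C_n$,
and $(R,R^*)$ maps $\Gamma_n$ onto itself.

\begin{claim}\label{th:affine}
 The map $R$ fixes $\infty$. It permutes the hyperbolic components of
 period $n$, and also their centers $c(\lambda^{-1}(0))$.
\end{claim}

\begin{proof}
 The map $R$ preserves $\{c_0;(c_0,\bar c_0)\in\Gamma_n\}$, and so also the
 set of its non-isolated points, which is $L_n$ by Lemma
 \ref{th:birational}. The components of $\bP^1\setminus L_n$ are the $N_n$
 hyperbolic components and one further domain $\Omega\ni\infty$. Since
 $N_n\ge 3$, only $\Omega$ has a disconnected boundary. Hence
 $R(\Omega)=\Omega$, and $R$ permutes the hyperbolic components of
 period $n$.

 By \eqref{eq:lift}, $R$ also permutes the critical values of $a$.
 If $c(x)\in\Omega$, then $|\lambda(x)|>1$, and the first projection
 $C_n\to X_n$ is unbranched over $x$ by Lemma \ref{th:surface}. So $a$ and
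 $c$ have the same critical values in $\Omega$. The finite critical values
 of $c$ lie in $L_n$, and $\infty$ is a critical value because $Q_n\ge 1$.
 Thus $\infty$ is the only critical value of $a$ in $\Omega$, and
 $R(\infty)=\infty$. Finally, the set of centers is
 $\{c_0;(c_0,\infty)\in\Gamma_n\}$, so it is preserved by $R$.
\end{proof}

\begin{claim}\label{th:identity}
 The map $R$ is the identity.
\end{claim}

\begin{proof}
 Write $R(c)=\alpha c+\beta$. The multiplier defines conformal maps
 $\lambda_W:W\to\bD$ and $\lambda_{R(W)}:R(W)\to\bD$ vanishing at the
 centers. By Claim \ref{th:affine} and the Schwarz lemma,
 $\lambda_{R(W)}\circ R=\eta\lambda_W$ for a constant $\eta$ with
 $|\eta|=1$.

 Let $\Delta(c_0,\zeta):=\prod_{c(x)=c_0}(\zeta-\lambda(x))$, where the
 points $x$ are counted with multiplicity. This is a polynomial in $c_0$
 and $\zeta$. The meromorphic function $\Delta(R\circ c,\eta\lambda)$ on
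 $X_n$ vanishes on the disk corresponding to $W$, and hence on all of $X_n$.
 So for every cycle of period $n$ of $f_c$ with $|c|$ large, $\eta$ times
 its multiplier is the multiplier of a cycle of period $n$ of $f_{R(c)}$.

 We apply this to the cycle $\epsilon=(1,\dots,1,-1)$. Fix $\omega$ with
 $\omega^2=\alpha$. If $c=-t^2$, then $R(c)=-(t')^2$ with
 $t'=\omega t(1+O(t^{-2}))$. Since there are only finitely many sign
 sequences, there is an $\epsilon'$ such that
 $\lambda_{\epsilon'}(t')=\eta\lambda_{\epsilon}(t)$ along a sequence
 $t\to\infty$. Comparing the first two terms of \eqref{eq:expansion},
 we get
 \begin{gather*}
  s(\epsilon')/\omega=s(\epsilon)=n-2\neq 0.
 \end{gather*}
 Hence $\omega$ is real and $\alpha>0$. As $R$ maps the compact set $L_n$
 onto itself, it follows that $\alpha=1$, and then that $\beta=0$.
\end{proof}

Distinct components of the same period have disjoint closures, so $W=W'$.
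This settles the case $m\ge 3$.

\heading{The case $m\le 2$.}
Now $N_m=1$, so the function $(x,y)\mapsto\lambda(x)$ identifies $C_m$ with
$\bP^1$, and $a'$ with the polynomial $c_m$ in \eqref{eq:low}.

If $n=2$, then in these coordinates $\Psi$ is a rational function $B$, and
\eqref{eq:lift} gives $R\circ c_2=c_m\circ B$. By Lemma
\ref{th:birational}, $B$ maps infinitely many points of the unit circle
into the unit circle. Then $B(\zeta)B^*(1/\zeta)\equiv 1$, and we are in
the second case of the theorem.

Suppose from now on that $n\neq 2$. Since $P_n\ge 1$, the function $c$ has
a simple critical point $x_0\in X_n$ with $\lambda(x_0)=1$. Put
$p_0:=(x_0,\bar x_0)\in C_n$. By Lemma \ref{th:surface}, both $a$ and $b$
have local degree $2$ at $p_0$. Let $\iota_a$ and $\iota_b$ be the germs of
non-trivial holomorphic involutions fixing $p_0$ such that
$a\circ\iota_a=a$ and $b\circ\iota_b=b$.

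\begin{claim}\label{th:cusp}
 A meromorphic germ at $p_0$ which is invariant under both $\iota_a$ and
 $\iota_b$ is constant.
\end{claim}

\begin{proof}
 We have $\iota_a\neq\iota_b$, since $(a,b)$ is birational onto its image.
 So $\iota_a\circ\iota_b$ has derivative $1$ at $p_0$ and is not the
 identity, and hence it has infinite order. On the other hand, the group of
 germs fixing $p_0$ and preserving a non-constant meromorphic germ is
 finite.
\end{proof}

If $m=2$, then $16(R\circ a+1)(R^*\circ b+1)=1$. So $R\circ a$ is invariant
under both involutions, which contradicts Claim \ref{th:cusp}. Hence $m=1$.
In the coordinate $w:=1/(1-\lambda(x))$ on $C_1$, we have
\begin{gather}
 \frac{1}{1-4a'}=w^2,\qquad \frac{1}{1-4b'}=(1-w)^2.\label{eq:cardioid}
\end{gather}
Thus $\psi:=w\circ\Psi$ is a non-constant meromorphic function on $C_n$ with
\begin{gather}
 \psi^2=\frac{1}{1-4R\circ a},\qquad
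 (1-\psi)^2=\frac{1}{1-4R^*\circ b}.\label{eq:squares}
\end{gather}

\begin{claim}\label{th:pole}
 $\psi(p_0)=\infty$.
\end{claim}

\begin{proof}
 By \eqref{eq:squares}, $\psi\circ\iota_a=\pm\psi$ and
 $(1-\psi)\circ\iota_b=\pm(1-\psi)$. If $\psi(p_0)\neq 0,\infty$, then the
 first sign is $+$, and $(1-\psi)^2$ is invariant under both involutions.
 If $\psi(p_0)=0$, then the second sign is $+$, and $\psi^2$ is invariant
 under both. Either case contradicts Claim \ref{th:cusp}.
\end{proof}

\begin{claim}\label{th:one}
 $n=1$.
\end{claim}

\begin{proof}
 Put $A:=R^{-1}(1/4)$ and $S:=c^{-1}(A)\subset X_n$. Both are finite.
 By \eqref{eq:squares}, for every $(x,y)\in C_n$,
 \begin{gather*}
  x\in S\iff\psi(x,y)=\infty\iff\bar y\in S.
 \end{gather*}
 Fixing $y$ and varying $x$, we see that $S$ is a union of fibers of
 $\lambda$, say $S=\lambda^{-1}(Z)$. Since
 $\lambda(\bar y)=1/\overline{\lambda(x)}$, the set $Z$ is invariant under
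 $\zeta\mapsto 1/\bar\zeta$. By Claim \ref{th:pole}, $1\in Z$.

 Suppose that $Z$ has $i$ points in $\bD$ and $j\ge 1$ points on the unit
 circle. Then $\#Z=2i+j$, and $\#S\le N_n(2i+j)$. On the other hand,
 by \eqref{eq:DHS} and \eqref{eq:injective}, the set
 $c(\lambda^{-1}(Z\cap\overline{\bD}))$ consists of $N_n(i+j)$ points of
 $A\cap\bC$. The total ramification of $c$ over $\bC$ is $P_n$, so
 $\#S\ge r_nN_n(i+j)-P_n$. Since $r_n\ge 2$, the two bounds give
 \begin{gather*}
  P_n\ge(r_n-2)N_ni+(r_n-1)N_nj\ge N_n.
 \end{gather*}
 By \eqref{eq:primitive}, this is possible only for $n=1$.
\end{proof}

Hence $\psi$ is a rational function of $w$. By \eqref{eq:cardioid}, $a$ is
invariant under $w\mapsto-w$, and $b$ under $w\mapsto 2-w$. So
\eqref{eq:squares} shows that $\psi(-w)=\pm\psi(w)$, and that $\psi(2-w)$
is either $\psi(w)$ or $2-\psi(w)$. Consequently $\psi(w+2)$ is one of
$\pm\psi(w)$ and $2\pm\psi(w)$. In three of these four cases $\psi$ has
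period $4$, which is impossible for a non-constant rational function.
In the remaining case, $\psi(w+2)=\psi(w)+2$ and $\psi$ is odd. Then
$\psi(w)-w$ is rational, periodic and odd, so it is zero. Therefore $R$ is
the identity, and $W=W'$ is the component of period $1$.

This finishes the proof of Theorem \ref{th:rigid}. \qed

\begin{corollary}\label{th:similar}
 Let $T$ be a M\"obius transformation, the complex conjugate of one, or an
 invertible real affine map of $\bC$. If $W$ and $W'$ are hyperbolic
 components and $T(\partial W)\cap\partial W'$ is infinite, then $W'$ is
 $W$ or its complex conjugate. Unless $W$ has period $2$, the map $T$ is the
 identity or complex conjugation.
\end{corollary}

\begin{proof}
 Let $n$ and $m$ be the periods of $W$ and $W'$. If $T$ is real affine, then
 the irreducible polynomials $H_m\circ T$ and $H_n$ have infinitely many
 common zeros, so they are proportional. By \eqref{eq:top}, the linear part
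 of $T$ then preserves $u^2+v^2$ up to a factor, and $T$ is a similarity.

 Thus in every case $T$ or $\overline{T}$ is a M\"obius transformation.
 Complex conjugation permutes the hyperbolic components, so Theorem
 \ref{th:rigid} applies to this transformation. The case $n=2$, $m=1$
 cannot occur, since $R$ would then have even degree.
\end{proof}

\section{Appendix: a comparison of degrees and genera}

We prove the numerical statement used in Claim \ref{th:mobius}. Recall that
$\delta_n=nr_n^2/2$ and $e_n=(2G_n-2)/\delta_n$.

\begin{lemma}\label{th:numerical}
 If integers $k\ge 1$, $n\ge 1$ and $m\ge 3$ satisfy \eqref{eq:numerical},
 then $k=1$ and $n=m$.
\end{lemma}

\begin{proof}
 We first check that
 \begin{gather}
  r_{\ell+1}\ge\tfrac{3}{2}r_{\ell}\qquad(\ell\ge 2).\label{eq:growth}
 \end{gather}
 For $\ell\le 6$, this follows from $r_2,\dots,r_7=1,2,3,6,9,18$.
 Since $\ell r_{\ell}$ counts the sign sequences of least period $\ell$,
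 we have $2^{\ell}-2^{\ell/2+1}\le\ell r_{\ell}\le 2^{\ell}$. Hence for
 $\ell\ge 7$,
 \begin{gather*}
  \frac{r_{\ell+1}}{r_{\ell}}\ge
  2\bigl(1-2^{-(\ell-1)/2}\bigr)\frac{\ell}{\ell+1}
  \ge 2\cdot\frac{7}{8}\cdot\frac{7}{8}>\frac{3}{2}.
 \end{gather*}
 In particular, $\delta_{\ell}$ is strictly increasing for $\ell\ge 2$.

 By Theorem \ref{th:curve}, $e_{\ell}=2(2g_{\ell}-2+N_{\ell})/r_{\ell}$.
 Using $g_{\ell}\ge 0$ for the lower bound, and \eqref{eq:RH} with
 $P_{\ell}\le N_{\ell}$ and $Q_{\ell}\le r_{\ell}/2$ for the upper one,
 we get
 \begin{gather}
  \ell-\frac{4}{r_{\ell}}\le e_{\ell}\le 2\ell-3.\label{eq:bounds}
 \end{gather}
 So $e_3\ge 1$, and $e_{\ell}\ge\ell-4/3$ for $\ell\ge 4$. Also $P_4=3$ and
 $Q_4\le 1$, so $g_4=0$ and $e_4=8/3$. The curves $C_1$ and $C_2$ have
 genus $0$, so $e_1$ and $e_2$ are negative. Hence the inequality
 $ke_m\le e_n$ implies that $n\ge 3$.

 Next, $\delta_{\ell}/e_{\ell}$ is strictly increasing for $\ell\ge 3$.
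 Indeed, $\delta_4/\delta_3=3>8/3\ge e_4/e_3$. For $\ell\ge 4$,
 \eqref{eq:growth} and \eqref{eq:bounds} give
 \begin{gather*}
  \frac{\delta_{\ell+1}}{\delta_{\ell}}\ge\frac{9(\ell+1)}{4\ell}
  >\frac{2\ell-1}{\ell-4/3}\ge\frac{e_{\ell+1}}{e_{\ell}},
 \end{gather*}
 where the strict inequality is equivalent to $\ell^2+\ell-12>0$.
 From \eqref{eq:numerical} we have $\delta_n/e_n\le\delta_m/e_m$, and
 therefore $3\le n\le m$.

 If $n=m$, then $ke_m\le e_m$ gives $k=1$. If $n<m$, then
 $\delta_m\le k\delta_n$ gives $k\ge 2$. In that case $m\ge 4$, and
 \begin{gather*}
  2m-\tfrac{8}{3}\le ke_m\le e_n\le 2n-3<2m-3,
 \end{gather*}
 which is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bousch}
T. Bousch, \emph{Sur quelques probl\`emes de dynamique holomorphe},
Th\`ese, Universit\'e Paris-Sud, Orsay, 1992.

\bibitem{BT}
X. Buff and Tan Lei, \emph{The quadratic dynatomic curves are smooth and
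irreducible}, Frontiers in Complex Dynamics, Princeton Univ. Press, 2014,
49--72.

\bibitem{DM}
V. Dolotin and A. Morozov, \emph{On the shapes of elementary domains or why
Mandelbrot set is made from almost ideal circles?}, Internat. J. Modern
Phys. A \textbf{23} (2008), 3613--3684.

\bibitem{Douady}
A. Douady, \emph{Syst\`emes dynamiques holomorphes}, S\'eminaire Bourbaki,
Ast\'erisque \textbf{105--106} (1983), 39--63.

\bibitem{DH}
A. Douady and J. H. Hubbard, \emph{\'Etude dynamique des polyn\^omes
complexes, I, II}, Publ. Math. Orsay, 1984--1985.

\bibitem{Faltings}
G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber
Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem{FM}
A. C. Fowler and M. J. McGuinness, \emph{The size of Mandelbrot bulbs},
Chaos Solitons Fractals: X \textbf{3} (2019), 100019.

\bibitem{Fried}
M. Fried, \emph{The field of definition of function fields and a problem in
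the reducibility of polynomials in two variables}, Illinois J. Math.
\textbf{17} (1973), 128--146.

\bibitem{GF}
D. Giarrusso and Y. Fisher, \emph{A parameterization of the period $3$
hyperbolic components of the Mandelbrot set}, Proc. Amer. Math. Soc.
\textbf{123} (1995), 3731--3737.

\bibitem{Milnor}
J. Milnor, \emph{Periodic orbits, external rays and the Mandelbrot set: an
expository account}, Ast\'erisque \textbf{261} (2000), 277--333.

\bibitem{Morton}
P. Morton, \emph{On certain algebraic curves related to polynomial maps},
Compositio Math. \textbf{103} (1996), 319--350.

\bibitem{MV}
P. Morton and F. Vivaldi, \emph{Bifurcations and discriminants for
polynomial maps}, Nonlinearity \textbf{8} (1995), 571--584.

\bibitem{OP}
S. Orevkov and F. Pakovich, \emph{On intersection of lemniscates of rational
functions}, arXiv:2309.04983.

\bibitem{Pakovich}
F. Pakovich, \emph{Algebraic curves $P(x)-Q(y)=0$ and functional equations},
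Complex Var. Elliptic Equ. \textbf{56} (2011), 199--213.

\bibitem{Stephenson}
J. Stephenson, \emph{Formulae for cycles in the Mandelbrot set}, Physica A
\textbf{177} (1991), 416--420.

\end{thebibliography}

\end{document}
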